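\documentclass[reqno]{amsart}

\usepackage{mathrsfs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\D{\mathrm{D}}
\def\I{\mathscr{I}}
\def\S{\mathscr{S}}
\def\U{\mathscr{U}}
\def\d{\mathrm{d}}
\def\Cset{\mathbb{C}}
\def\id{\mathrm{id}}
\def\epsilon{\varepsilon}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title[Nonintegrability of the restricted three-body problem]%
{An elementary proof of the nonintegrability of the restricted three-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Whether the circular restricted three-body problem is integrable
 is one of the oldest questions of dynamics.
Poincar\'e excluded additional first integrals that are analytic in the mass ratio.
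For arbitrary fixed positive masses, a theorem of Yagasaki states
 that neither the planar nor the spatial problem
 has a complete set of meromorphic first integrals in involution, even near one primary.
We give a short, self-contained proof of this theorem, which is the same in both cases.
At high speed the motion is almost free,
 and two loops in complex time yield two near-identity symplectic maps
 that preserve every first integral.
Integrability would force their iterated commutators to become trivial,
 and a residue computation shows that this does not happen.
The proof needs no differential Galois theory and no solution of the Kepler problem.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the circular restricted three-body problem, whose Hamiltonian is
\begin{equation}
H_2=\tfrac12(p_x^2+p_y^2)+p_xy-p_yx-\frac{\mu}{u_1}-\frac{1-\mu}{u_2}
\label{eqn:pp}
\end{equation}
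in the planar case and
\begin{equation}
H_3=\tfrac12(p_x^2+p_y^2+p_z^2)+p_xy-p_yx-\frac{\mu}{u_1}-\frac{1-\mu}{u_2}
\label{eqn:sp}
\end{equation}
in the spatial case.
Here
\begin{equation}
u_1^2=(x-1+\mu)^2+y^2+z^2,\quad
u_2^2=(x+\mu)^2+y^2+z^2,
\label{eqn:u}
\end{equation}
with $z=0$ in the planar case.
Thus $u_1$ and $u_2$ are the distances from the massless body to the primaries,
 which have masses $\mu$ and $1-\mu$ and are at rest in the rotating frame.

The study of the nonintegrability of these systems goes back to Poincar\'e \cite{P92},
 who ruled out an additional first integral of \eqref{eqn:pp}
 depending analytically on $\mu$ near $\mu=0$.
See \cite{K96,Y21} for later treatments.
For fixed $\mu$, transverse homoclinic orbits to infinity were found in the planar problem
 by Llibre and Sim\'o \cite{LS80} for small $\mu$,
 by Xia \cite{X92} for all but finitely many $\mu$,
 and by Guardia, Mart\'{\i}n and Seara \cite{GMS16} for all $\mu\in(0,1)$.
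Recently Hu and Wu \cite{HW26} constructed horseshoes in the planar elliptic problem.
These orbits are planar and stay far from the primaries.

In the complex domain, the usual tools
 are the theories of Ziglin \cite{Z82} and of Morales-Ruiz and Ramis \cite{MR01}.
They have been applied to the general three- and $N$-body problems \cite{MPC25,T01},
 to Hill's problem \cite{MSS05} and to related rotating systems \cite{SM26}.
They require a suitable explicit solution along which to linearize,
 and this is the obstacle to applying them directly to \eqref{eqn:pp} and \eqref{eqn:sp}.

A result covering both systems and every fixed $\mu$ was given by Yagasaki \cite{Y24}.
It is formulated in the setting of Combot \cite{C13}.
For $n=2,3$, let $\S_n\subset\Cset^{2n+2}$ be the variety
 of complex positions, momenta and values of $(u_1,u_2)$ satisfying \eqref{eqn:u},
 and let $\Sigma(\S_n)=\{u_1u_2=0\}$ be its \emph{critical set}.
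On $\S_n\setminus\Sigma(\S_n)$ the positions and momenta are local canonical coordinates
 and $H_n$ is holomorphic.
By a \emph{complete set} we mean an $n$-tuple $F=(F_1,\ldots,F_n)$ of meromorphic functions
 that are in involution and functionally independent almost everywhere.
Our aim is a simpler proof of the following statement, which is Theorem~1.1 of \cite{Y24}.

\begin{thm}
\label{thm:main}
Let $\mu\in(0,1)$ and $n\in\{2,3\}$,
 and let $\U\subset\Cset^n$ be any punctured neighborhood of the position of either primary.
Then $H_n$ has no complete set of first integrals
 on the part of $\S_n\setminus\Sigma(\S_n)$ where the position belongs to $\U$.
\end{thm}

As in \cite{Y24}, only the position is restricted.
Nothing is assumed about the behavior of the integrals
 near $\Sigma(\S_n)$ or for large momenta.

The proof in \cite{Y24} is the only earlier one known to us.
It treats the motion near a primary as a perturbed Kepler problem,
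 passes to complexified Delaunay elements,
 and estimates an integral along an elliptic orbit in complex time.
The conclusion is then drawn from the Galois group of a sixth-order variational equation,
 by means of the Morales-Ramis-Sim\'o theory \cite{MRS07}
 as extended by Ayoul and Zung \cite{AZ10}.

We perturb uniform rectilinear motion instead,
 and use only basic facts on holomorphic functions and differential equations.
Section~2 contains a criterion for two near-identity symplectic maps
 to have no common invariant complete set.
In Section~3 we obtain two such maps for \eqref{eqn:pp}
 by continuing fast solutions along loops in complex time,
 and we compute their leading terms by residues.
The dimension plays no role in this argument,
 and Section~4 records how it applies to \eqref{eqn:sp}.

\section{Determination of nonintegrability by commutators}

We write $\xi=(q,p)\in\Cset^{2n}$ and use the conventions
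\[
X_f=(\partial_pf,-\partial_qf),\quad
\{f,g\}=\partial_qf\cdot\partial_pg-\partial_pf\cdot\partial_qg,
\]
where the dot is the bilinear product.
The Jacobi identity then reads
\begin{equation}
(\D X_f)X_g-(\D X_g)X_f=X_{\{f,g\}}.
\label{eqn:Jacobi}
\end{equation}
Let $B\subset\Cset^{2n}$ be an open ball,
 and let $P_0,P_1:B\to\Cset^{2n}$ be symplectic maps
 that are holomorphic in $\xi$ and in a parameter $\epsilon$ near $\epsilon=0$.
We impose two conditions.
\begin{enumerate}
\item[\bf(A1)]
There are integers $m_0,m_1\ge1$ and holomorphic functions $f_0,f_1$ on $B$ such that
\begin{equation}
P_j=\id+\epsilon^{m_j}X_{f_j}+O(\epsilon^{m_j+1})
\label{eqn:A1}
\end{equation}
for $j=0,1$.
\item[\bf(A2)]
No member of the sequence defined by $f_{j+2}=\{f_j,f_{j+1}\}$, $j\ge0$, is constant.
\end{enumerate}

\begin{thm}
\label{thm:tool}
Under {\rm(A1)} and {\rm(A2)}, the following is true
 for all sufficiently small $\epsilon$ outside a countable set:
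 no complete set $F$ on $B$ satisfies $F\circ P_0=F\circ P_1=F$ near the center of $B$.
\end{thm}

The proof rests on the fact
 that iterated commutators of near-identity maps converge to the identity.
This is due to Zassenhaus for matrices and to Ghys \cite{G93} for analytic maps.
See also \cite{LR03}, and \cite{RR14},
 where Ghys's method is applied to groups of germs with a view to integrability.
We combine it with the observation
 that near-identity symplectic maps preserving a complete set commute,
 a nonlinear analogue of the commutativity in \cite{MR01}.
The next lemma is a version of Ghys's estimate.

Multiply the Euclidean norm by a constant so that $B$ has radius $3$.
Let $B_r$ be the concentric ball of radius $r$,
 and put $\|P\|_r=\sup_{\xi\in B_r}|P(\xi)-\xi|$.
Composition of maps is often written as a product.

\begin{lem}
\label{lem:comm}
Let $0<\rho<r$, and let $P,Q$ be holomorphic on $B_r$ with $\|P\|_r,\|Q\|_r\le\rho/16$.
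Then the commutator $R=(QP)^{-1}PQ$ is defined and holomorphic on $B_{r-\rho}$, and
\[
\|R\|_{r-\rho}\le 8\|P\|_r\|Q\|_r/\rho.
\]
If $P$ and $Q$ depend holomorphically on a parameter, then so does $R$.
\end{lem}

\begin{proof}
With $P=\id+\hat P$ and $Q=\id+\hat Q$ we have
\begin{equation}
PQ-QP=(\hat P\circ Q-\hat P)-(\hat Q\circ P-\hat Q).
\label{eqn:PQ}
\end{equation}
Cauchy's estimate gives $|\D\hat P|\le2\|P\|_r/\rho\le\frac18$ on $B_{r-\rho/2}$,
 and likewise for $\hat Q$.
For $\xi\in B_{r-\rho}$ it follows that
\[
|PQ(\xi)-QP(\xi)|\le\beta:=4\|P\|_r\|Q\|_r/\rho\le\rho/64.
\]
The closed ball of radius $2\beta$ about $\xi$ and its image under $P$ lie in $B_{r-\rho/2}$,
 so $|\D(QP)-\id|\le(\frac98)^2-1<\frac12$ on this ball.
Hence $\eta\mapsto\eta-QP(\eta)+PQ(\xi)$ is a contraction of the ball into itself,
 and $R(\xi)$ is its fixed point.
The iterates starting at $\eta=\xi$ converge uniformly,
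 which gives the holomorphic dependence.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:tool}$]
Choose $\epsilon_0>0$ such that $\|P_0\|_2,\|P_1\|_2\le2^{-7}$ for $|\epsilon|<\epsilon_0$.
Put $r_j=1+2^{-j}$ and
\[
P_{j+2}=(P_{j+1}P_j)^{-1}P_jP_{j+1},\quad j\ge0.
\]
Lemma~\ref{lem:comm} with $r=r_{j+1}$ and $\rho=2^{-j-2}$ shows by induction
 that $P_j$ is defined on $B_{r_j}$ and that $\|P_j\|_{r_j}\le2^{-j-6}$.
Thus the symplectic maps $P_j$ converge uniformly to the identity on $B_1$.

By \eqref{eqn:Jacobi} and \eqref{eqn:PQ},
 the expansion \eqref{eqn:A1} holds for every $j$, with $m_{j+2}=m_j+m_{j+1}$.
In view of (A2), for each $j$ the values of $\epsilon$ at which $P_j=\id$ on $B_1$ are isolated.
We fix $\epsilon$ outside the countable union of these sets,
 so that no $P_j$ is the identity on $B_1$.

Suppose that a complete set $F$ as in the statement exists.
By the identity theorem and induction, $F\circ P_j=F$ on $B_{r_j}$ for all $j$.
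Take $\xi_*\in B_1$ at which $F$ is holomorphic and has rank $n$.
Near $\xi_*$ the vector fields $X_{F_1},\ldots,X_{F_n}$
 are independent, commute, and are tangent to the level sets of $F$.
So there are coordinates $(I,\theta)$ on a polydisk about $\xi_*$
 with $I=F$ and $X_{F_l}=\partial/\partial\theta_l$.
A symplectic map that preserves $F$ also preserves each $X_{F_l}$.
For all large $j$ we therefore have
\[
P_j(I,\theta)=(I,\theta+s_j(I))
\]
on a fixed smaller polydisk, with $s_j\to0$.
Maps of this form commute.
Hence $P_{j+2}=\id$ near $\xi_*$, and thus on $B_1$, for large $j$.
This contradicts the choice of $\epsilon$.
\end{proof}

\begin{rmk}
Unlike Theorem~2.1 of \cite{Y24},
 Theorem~\ref{thm:tool} does not require $F$ to be meromorphic in $\epsilon$ at $\epsilon=0$.
This matters because an integral such as $\exp H_n$
 acquires an essential singularity at $\epsilon=0$ when the momenta are rescaled by $\epsilon$.
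For the same reason (A2) cannot be weakened to $\{f_0,f_1\}\neq0$:
 the maps $(q,p)\mapsto(q+\epsilon,p)$ and $(q,p)\mapsto(q,p+\epsilon\sin q)$
 both preserve $\exp(2\pi iq/\epsilon)$.
\end{rmk}

\section{Planar Case}

In this section Theorem~\ref{thm:main} is established for \eqref{eqn:pp}.
A rotation through the angle $\pi$, combined with $\mu\to1-\mu$, exchanges the primaries,
 so it suffices to treat the one at $(-\mu,0)$.
Put
\[
q=(x+\mu,y),\quad p=(p_x,p_y+\mu),
\]
and write $v^2=v\cdot v$ for a vector $v$ and $|v|$ for its Hermitian norm.
Then $u_1^2=1-2q_1+q^2$ and $u_2^2=q^2$.
Up to an additive constant,
 $H_2$ is the member $(\omega,\nu,k)=(1,\mu,1-\mu)$ of the family
\begin{equation}
H=K-\frac{k}{u_2},\quad
K=\tfrac12p^2-\omega L-\nu V,
\label{eqn:H}
\end{equation}
where
\[
L=q_1p_2-q_2p_1,\quad V=\frac1{u_1}-q_1.
\]
For $0<\delta<\frac1{10}$, the part of the phase space over $|q|<4\delta$
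 consists of the two sheets
\[
\Omega^\pm=\{|q|<4\delta,\ u_2\neq0,\ \pm\re u_1>0\}.
\]
Both signs of $u_2$ occur on each sheet.
The corresponding branches of $V$ are holomorphic for $|q|<4\delta$ and satisfy
\begin{equation}
V^\pm=\pm(1+q_1)-q_1+O(|q|^2).
\label{eqn:V}
\end{equation}

Suppose that the theorem is false.
Then we can fix $\delta$ such that $H_2$ has a complete set of first integrals on $\Omega^+$.
Replacing $p$ by $p/\epsilon$ leaves $\Omega^+$ unchanged,
 multiplies all Poisson brackets by a constant,
 and turns $\epsilon^2H_2$ into \eqref{eqn:H} with
\begin{equation}
(\omega,\nu,k)=(\epsilon,\mu\epsilon^2,(1-\mu)\epsilon^2).
\label{eqn:par}
\end{equation}
So for each $\epsilon\neq0$ the system with the parameters \eqref{eqn:par}
 has a complete set $F^\epsilon$ of first integrals on $\Omega^+$.
We shall construct maps $P_0,P_1$ that preserve $F^\epsilon$ and satisfy (A1) and (A2).
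They come from the branching of solutions in complex time,
 whose use as an obstruction to integrability
 goes back to Kozlov (see \cite{K96}) and Ziglin \cite{Z82}.

For $\omega=\nu=k=0$ the motion is free.
Given $\zeta\in\Cset$ with $|\zeta|<2$, let $\ell_\zeta$ be the free motion
\begin{equation}
q_1-iq_2=t,\quad q_1+iq_2=\delta(t-\zeta),\quad p=\dot q.
\label{eqn:line}
\end{equation}
Along it we have
\begin{equation}
p^2=\delta,\quad
u_1^2=(1-t)(1-\delta(t-\zeta)),\quad
u_2^2=\delta t(t-\zeta).
\label{eqn:uline}
\end{equation}
In the disk $|t|<2$ it therefore meets the critical set only at $t=0,\zeta,1$,
 and it satisfies $|q|<4\delta$ for $|t|\le3\delta$.
We take $t_0=2\delta$ as the initial time
 and denote by $\xi_\zeta$ the value of $(q,p)$ on $\ell_\zeta$ at $t=t_0$.
A \emph{lift} of $\xi_\zeta$ is a choice of $(u_1,u_2)$ at this point.

Let $\lambda$ be a loop based at $t_0$ in $\{|t|<2\}\setminus\{0,\zeta,1\}$.
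For small $(\omega,\nu,k)$, the solutions starting near a lift of $\xi_\zeta$
 can be continued along $\lambda$.
Let $\Phi_\lambda$ be the map from initial to final values.
It is symplectic, preserves $H$,
 and is holomorphic in the initial value and the parameters.
Its germ depends only on the homotopy class of $\lambda$.
In the coordinates $(q,p)$ we have
\begin{equation}
\Phi_\lambda=\id\quad\text{if $\nu=k=0$},
\label{eqn:id}
\end{equation}
because the equations of motion are then linear.

Let $\sigma:[0,1]\to\{|t|<2\}\setminus\{0,1\}$ be a piecewise smooth simple arc
 from $t_0$ to $\zeta$.
Its \emph{lasso} $\lambda(\sigma)$ is the loop that follows $\sigma$ almost to the end,
 turns once counterclockwise on a small circle about $\zeta$, and returns the same way.
Along a lasso the solutions may leave $\Omega^+$, where $F^\epsilon$ is defined.
The following lemma shows that this does no harm.

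\begin{lem}
\label{lem:lasso}
For small $\epsilon\neq0$ we have $F^\epsilon\circ\Phi_{\lambda(\sigma)}=F^\epsilon$
 on a neighborhood, independent of $\epsilon$, of either lift of $\xi_\zeta$ to $\Omega^+$.
\end{lem}

\begin{proof}
We shrink the lasso by moving $\zeta$ back along $\sigma$.
Fix a small $s_0>0$.
For $s\in[s_0,1]$, let $\lambda_s$ be the loop that follows $\sigma$ up to $\sigma(s-s_0)$,
 turns once counterclockwise on the circle centered at $\sigma(s)$, and returns.
If $s_0$ is small enough, then the closed disks bounded by these circles
 lie in $\{|t|<2\}\setminus\{0,1\}$, and $\lambda_{s_0}$ lies in $|t|<3\delta$.
Since $\sigma$ is simple, $\lambda_s$ avoids $\sigma(s)$.
Thus $\ell_{\sigma(s)}$ avoids the critical set along $\lambda_s$.
Moreover, $u_1$ returns to its initial value,
 since $\lambda_s$ has winding number zero about $t=1$.

Lift the points $\xi_{\sigma(s)}$ continuously to $\Omega^+$, ending at the given lift.
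By compactness of $[s_0,1]$, there are balls $N_s$ of a common radius about these lifts
 such that, for all $s$ and all sufficiently small $\epsilon$,
 the map $\Phi_{\lambda_s}$ sends $N_s$ into $\Omega^+$,
 and $\Phi_{\lambda_s}=\Phi_{\lambda_{s'}}$ on $N_s\cap N_{s'}$ whenever $|s-s'|$ is small.
For $s=s_0$ the solutions stay in $\Omega^+$ along the whole loop,
 so $F^\epsilon\circ\Phi_{\lambda_s}=F^\epsilon$ on $N_s$.
The identity theorem for meromorphic functions
 carries this equality to $s=1$ in finitely many steps.
\end{proof}

\begin{figure}[t]
\begin{tikzpicture}[scale=2.4]
\draw[->] plot[domain=0:0.5,samples=60]
 ({1-(0.6+0.2*\x)*cos(360*\x)},{-(0.6+0.2*\x)*sin(360*\x)});
\draw plot[domain=0.5:1,samples=60]
 ({1-(0.6+0.2*\x)*cos(360*\x)},{-(0.6+0.2*\x)*sin(360*\x)});
\draw (0,0) circle (0.2);
\draw (0.4,0)--(0.2,0);
\foreach \x in {-0.2,0,0.4,1} \fill (\x,0) circle (0.015);
\node[left] at (-0.2,0) {$-\delta$};
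\node[below] at (0,0) {$0$};
\node[right] at (0.4,0) {$t_0$};
\node[below] at (1,0) {$1$};
\node[below] at (0.3,0) {$a$};
\node[right] at (1.7,0) {$a'$};
\node[above] at (0,0.2) {$\sigma_+$};
\node[below] at (0,-0.2) {$\sigma_-$};
\end{tikzpicture}
\caption{The arcs $a$, $a'$ and $\sigma_\pm$ in the complex $t$-plane.\label{fig:arcs}}
\end{figure}

Now take $\zeta=-\delta$.
Let $a$ be the segment from $t_0=2\delta$ to $\delta$, and let
\[
a'(s)=1-(1-2\delta+s\delta)e^{2\pi is},\quad
\sigma_\pm(s)=\delta e^{\pm\pi is},\quad s\in[0,1].
\]
See Fig.~\ref{fig:arcs}.
Products of paths are traversed from left to right.
The four arcs $a\sigma_\pm$ and $a'\sigma_\pm$ lead from $t_0$ to $-\delta$,
 and they are simple because $|t-1|$ increases strictly along each of them.
Put
\[
\gamma=\lambda(a\sigma_+)\lambda(a\sigma_-),\quad c=a'a^{-1}.
\]
By \eqref{eqn:uline}, continuation along $\gamma$ changes neither $u_1$ nor $u_2$,
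 while continuation along $c$ changes the sign of $u_1$ only.

From now on we work near the lifts of $\xi_{-\delta}$ to $\Omega^\pm$ at which $u_2>0$,
 and we express all maps in the coordinates $(q,p)$.
A superscript $\pm$ indicates the sheet.
Let $M^\pm$ be the map $\Phi_\gamma$ on $\Omega^\pm$,
 and let $C$ be the map $\Phi_c$ from $\Omega^+$ to $\Omega^-$.
The loop $c\gamma c^{-1}$ is homotopic to $\lambda(a'\sigma_+)\lambda(a'\sigma_-)$.
Hence Lemma~\ref{lem:lasso} shows that both $M^+$ and $C^{-1}M^-C$ preserve $F^\epsilon$.

To lowest order, $M^\pm$ will turn out to be a shift along the orbits, which we remove.
Let $\phi(h)=4\pi i(2h)^{-1/2}$, with the principal branch near $h=\delta/2$.
Let $T^\pm$ be the time-$k$ map of the Hamiltonian $\phi(H^\pm)$, and put $G^\pm=T^\pm M^\pm$.
The map $T^+$ preserves $F^\epsilon$.
Also $C^{-1}T^-C=T^+$, because $C$ is symplectic and $H^-\circ C=H^+$.
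Consequently the symplectic maps
\begin{equation}
P_0=G^+,\quad P_1=(G^+)^{-1}C^{-1}G^-C
\label{eqn:P}
\end{equation}
preserve $F^\epsilon$ for all small $\epsilon\neq0$.
They are holomorphic in $(\xi,\epsilon)$
 for $\xi$ in a small ball $B$ centered at $\xi_{-\delta}$ and $\epsilon$ near $0$.

Their leading terms are easiest to compute near the line $\ell_0$,
 which passes through the primary.
Let
\[
\alpha=-\phi'(\tfrac12p^2)=\frac{4\pi i}{(p^2)^{3/2}},\quad
b=q-\frac{q\cdot p}{p^2}\,p.
\]
The vector $b$ is the foot of the perpendicular
 from the primary to the line of free motion, and it vanishes at $\xi_0$.
Let $\I$ be the ideal generated by the components of $b$
 in the ring of holomorphic germs at $\xi_0$.
We write $\equiv$ for congruence modulo $\I^2$.

\begin{lem}
\label{lem:exp}
There are functions $f_0,f_1$, holomorphic on a connected neighborhood
 of the segment $\{\xi_\zeta\mid-\delta\le\zeta\le0\}$, such that
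\begin{equation}
G^\pm=\id+\epsilon^3X_{f_0}+O(\epsilon^4),\quad
G^--G^+=\epsilon^4X_{f_1}+O(\epsilon^5)
\label{eqn:G}
\end{equation}
near $\xi_{-\delta}$ for the parameters \eqref{eqn:par}, and
\begin{equation}
f_0=(1-\mu)\alpha L,\quad
f_1\equiv-\mu(1-\mu)\alpha(2+3b_1).
\label{eqn:f}
\end{equation}
\end{lem}

\begin{proof}
We treat $\omega,\nu,k$ as independent and omit the superscript $\pm$ where possible.
Since $V$ is holomorphic for $|q|<4\delta$,
 the solutions for the Hamiltonian $K$ that are close to $\ell_\zeta$
 are single-valued in the disk $|t|\le3\delta$, which contains $\gamma$.
Let $\psi_t$ be the flow of $K$ from time $t_0$ to time $t$.
Writing a solution for $H$ as $\psi_t(\eta(t))$,
 we get $\dot\eta=-kX_{(1/u_2)\circ\psi_t}(\eta)$.
Integration along $\gamma$ gives $M=\id-kX_S+O(k^2)$, where
\[
S=\int_\gamma\frac{\d t}{u_2}
\]
is evaluated on the solution for $K$ with the given initial value.
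Hence
\begin{equation}
G=\id+kX_W+O(k^2),\quad W=\phi(K)-S.
\label{eqn:W}
\end{equation}

On this solution, $u_2^2$ has exactly two zeros in $|t|\le3\delta$.
They are simple and close to $-\delta$ and $0$.
We contract the two small circles in $\gamma$ to the first zero,
 where $1/u_2$ is integrable, and adjust the ends of $\sigma_\pm$ accordingly.
Each turn reverses the sign of $u_2$, so
\begin{equation}
S=2\int_{a\sigma_+}\frac{\d t}{u_2}-2\int_{a\sigma_-}\frac{\d t}{u_2}
 =2\oint_{|t|=2\delta}\frac{\d t}{u_2},
\label{eqn:S}
\end{equation}
with $u_2$ continued from $t_0$ in each integral.
For $-\delta\le\zeta\le0$, both zeros of $u_2^2$ on $\ell_\zeta$
 stay inside the circle $|t|=2\delta$.
The last integral therefore extends $S$, and with it $W$,
 holomorphically to a neighborhood of the whole segment.

When $\nu=0$, we have $\frac{\d}{\d t}q^2=2q\cdot p$ and $\frac{\d}{\d t}(q\cdot p)=p^2$,
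 and $p^2$ is constant.
So $u_2^2$ is a quadratic polynomial in $t$ with leading coefficient $p^2$,
 and the residue at infinity in \eqref{eqn:S} gives $S=\phi(\frac12p^2)$.
Thus
\begin{equation}
W|_{\nu=0}=\phi(\tfrac12p^2-\omega L)-\phi(\tfrac12p^2)=\omega\alpha L+O(\omega^2).
\label{eqn:W0}
\end{equation}
Together with \eqref{eqn:W}, this proves the first formulas in \eqref{eqn:G} and \eqref{eqn:f}.
The difference $G^--G^+$ vanishes both for $k=0$ and for $\nu=0$, so it is divisible by $k\nu$.
By \eqref{eqn:W}, the second formula in \eqref{eqn:G} holds with
\[
f_1=\mu(1-\mu)\,\partial_\nu(W^--W^+)|_{\omega=\nu=0}.
\]

It remains to compute $\partial_\nu W$ at $\omega=\nu=0$ near $\xi_0$.
There the free motion has the form $b+\tau p$,
 where $\tau=t-t_*$, the time $t_*$ is close to $0$, and $b\cdot p=0$.
By \eqref{eqn:W0}, $W$ vanishes identically for $\omega=\nu=0$.
So we may differentiate it along any family of solutions for $K$
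 that depends holomorphically on $\nu$ and reduces to this motion at $\nu=0$.
We choose the family with position $b$ and momentum $p$ at $\tau=0$.
Its energy is $K=\frac12p^2-\nu V(b)$, and its position is
\[
b+\tau p+\nu v(\tau)+O(\nu^2),\quad
v(\tau)=\tfrac12\tau^2\nabla V(b)+O(\tau^3).
\]
Using \eqref{eqn:S}, and then $b^2\in\I^2$ and the residue at $\tau=0$, we find
\begin{align*}
\partial_\nu W
&=\alpha V(b)+2\oint\frac{(b+\tau p)\cdot v(\tau)}{(b^2+\tau^2p^2)^{3/2}}\,\d\tau\\
&\equiv\alpha V(b)+\frac{2}{(p^2)^{3/2}}\oint\frac{(b+\tau p)\cdot v(\tau)}{\tau^3}\,\d\tau\\
&=\alpha\bigl(V(b)+\tfrac12b\cdot\nabla V(b)\bigr)
 \equiv\alpha\bigl(V(0)+\tfrac32b\cdot\nabla V(0)\bigr).
\end{align*}
Substituting \eqref{eqn:V} gives the second formula in \eqref{eqn:f}.
\end{proof}

We can now verify (A1) and (A2) for the maps \eqref{eqn:P}, shrinking $B$ if necessary.
By \eqref{eqn:id} we have $C=\id+O(\epsilon^2)$.
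Since $G^-=\id+O(\epsilon^3)$,
 the identity \eqref{eqn:PQ} gives $C^{-1}G^-C=G^-+O(\epsilon^5)$.
So \eqref{eqn:G} yields
\[
P_0=\id+\epsilon^3X_{f_0}+O(\epsilon^4),\quad
P_1=\id+\epsilon^4X_{f_1}+O(\epsilon^5),
\]
which is (A1).

For (A2), note that $L=b_1p_2-b_2p_1\in\I$.
Direct differentiation gives
\begin{equation}
\{p^2,L\}=\{p^2,b_j\}=0,\quad
\{b_j,b_l\}=-\frac{b_jp_l-b_lp_j}{p^2},
\label{eqn:br1}
\end{equation}
and
\begin{equation}
\{L,b_1\}=b_2,\quad
\{b_1,b_2\}=-\frac{L}{p^2},\quad
\{b_2,L\}=b_1.
\label{eqn:br2}
\end{equation}
By \eqref{eqn:br1} and the Leibniz rule,
 taking the bracket with an element of $\I$ or with a function of $p^2$
 maps $\I$ into $\I$, and hence $\I^2$ into $\I^2$.
The functions $f_{j+2}=\{f_j,f_{j+1}\}$ can therefore be computed modulo $\I^2$
 from \eqref{eqn:f}, with functions of $p^2$ treated as constants.
By \eqref{eqn:br2}, the functions $f_2,f_3,f_4,f_5,\ldots$ are congruent to
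\[
b_2,\ L,\ b_1,\ b_2,\ L,\ b_1,\ \ldots,
\]
each multiplied by a nowhere vanishing function of $p^2$.
At $\xi_0$ we have $L=0$ and $\d L\neq0$,
 whereas every element of $\I^2$ has zero differential there.
Hence $f_{3l}$ is nonconstant near $\xi_0$ for every $l$,
 and by analytic continuation it is nonconstant on $B$.
If some $f_j$ were constant on $B$, then $f_{j+2},f_{j+3},\ldots$ would all vanish.
So (A2) holds.

By Theorem~\ref{thm:tool}, there are arbitrarily small $\epsilon\neq0$
 for which $P_0$ and $P_1$ preserve no common complete set.
Since both preserve $F^\epsilon$, we have reached a contradiction.
This proves Theorem~\ref{thm:main} for $n=2$.
\hfill\qed

\begin{rmk}\
\begin{enumerate}
\item[(i)]
The integrals were needed only on the sheet $\Omega^+$.
Exchanging the two sheets merely changes the sign of $f_1$,
 so there is no complete set of first integrals on $\Omega^-$ either.
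\item[(ii)]
Several ingredients are classical.
The loop $\gamma$ is a variant of Pochhammer's contour,
 and Lemma~\ref{lem:lasso} transports a loop with a moving branch point
 as in Picard-Lefschetz theory.
The vector $p^2b$ is the Laplace-Runge-Lenz vector for zero central mass,
 and \eqref{eqn:br2} are its well-known commutation relations with the angular momentum.
The factor $\frac32$ in $\partial_\nu W$ is the one familiar from the averaged Stark problem.
\end{enumerate}
\end{rmk}

\section{Spatial Case}

We finally turn to \eqref{eqn:sp}.
A rotation through $\pi$ about the $z$-axis again reduces the problem
 to the primary at $(-\mu,0,0)$.
With
\[
q=(x+\mu,y,z),\quad p=(p_x,p_y+\mu,p_z),
\]
the Hamiltonian $H_3$ takes the form \eqref{eqn:H},
 with the same expressions for $u_1^2$, $u_2^2$, $L$ and $V$.
We use the lines \eqref{eqn:line} with $q_3=0$,
 so that \eqref{eqn:uline} and all the loops are unchanged.
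The maps $\Phi_\lambda$ are now defined on full neighborhoods of $\xi_\zeta$ in $\Cset^6$.
In particular, the integrals are never restricted to the invariant subspace $q_3=p_3=0$,
 and they may be singular or dependent there.

The proofs of Lemmas~\ref{lem:lasso} and \ref{lem:exp} make no use of the dimension,
 and the identities \eqref{eqn:br1} and \eqref{eqn:br2} hold for $q,p\in\Cset^3$.
With $\I$ generated by $b_1,b_2,b_3$,
 the argument of Section~3 therefore applies word for word.
A complete set of first integrals on $\Omega^+$ would give, for every small $\epsilon\neq0$,
 a complete set preserved by the maps \eqref{eqn:P}, which satisfy (A1) and (A2).
This contradicts Theorem~\ref{thm:tool} with $n=3$,
 and the proof of Theorem~\ref{thm:main} is complete.
\hfill\qed

\end{document}
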